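# Ray approximation in the mean and boundaries of random walks with random transition probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaimanovich, Kifer and Rubshtein described the boundaries of random walks on groups whose step distributions vary in a stationary way. Under a first moment condition these boundaries are trivial for groups of subexponential growth, and geometric for groups acting on non-positively curved spaces. We give a short proof of this description, including the ray approximation theorem of Karlsson and Margulis, which the original proof quotes. The limit ray is constructed by estimating expectations. The distance from the walk to this ray turns out to be subadditive, and almost sure approximation follows from Kingman's theorem. We also correct the part of the original statements that concerns the averaged harmonic measure.

## Introduction

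The Poisson boundary of a random walk on a group is usually identified in two stages. One first shows that sample paths converge to a geometric boundary, and then uses entropy to show that their limits carry all the information about their behaviour at infinity (see [KV83], [Ka00]).

Kaimanovich, Kifer and Rubshtein [KKR04] carried out this program for *random walks with random transition probabilities* (RWRTP). In this model the step at time $n$ has distribution $\mu^{T^n\omega}$, where $\omega$ is a random point of an ergodic system $(\Omega,\lambda,T)$. Their main result (Theorems 4.4, 4.5, 4.9 and 4.10 of [KKR04]) concerns walks with a finite first moment. For groups of subexponential growth the tail boundary is trivial for almost every $\omega$. For groups of bounded exponential growth acting on a uniformly convex, non-positively curved space $X$, with positive rate of escape, it is the boundary $\partial X$, and the Poisson boundary is stable. The proof develops an entropy theory of conditional chains and applies the ray approximation theorem of Karlsson and Margulis [KM99].

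Ray approximation is the deeper of these two ingredients. The proof in [KM99] (see also [LN15]) rests on a refinement of Kingman's theorem which finds times of approximate additivity along almost every orbit. That refinement was strengthened in [GK20]. For proper CAT(0) spaces, Karlsson and Ledrappier instead construct an invariant measure on a bundle of horofunctions, see [KL11]. Closest to our approach is the mean version in Filip's notes [Fi19, §5], which works in an $L^2$ direct integral of CAT(0) spaces.

We need neither good times for individual orbits nor horofunctions. The *record times* of a single numerical sequence, built from the expected displacements, give geodesic segments that form a Cauchy sequence in $L^1$. Their limit is a ray which approximates the walk in the mean. This is all that the entropy estimate requires. Convexity then makes the distance to the ray *subadditive*, which gives almost sure approximation as well. These two steps are the contribution of this paper. The record time device (see also [Kar01]) and the thin triangle estimate come from [KM99].

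The entropy part reduces to one application of the chain rule. It is the computation of [KV83], in the conditional form originating in [Ka00], and no novelty is claimed for it. For ordinary random walks this averaged form of the criterion appears, for instance, in [CFFT25].

One point of [KKR04] needs correction. The Poisson boundary is $\partial X$ with respect to the harmonic measure of almost every starting point $(\omega,e)$, and we prove this under the original hypotheses. With respect to the harmonic measure *averaged over* $\omega$ the assertion is false, even for irreducible walks. Likewise, triviality of the Poisson boundary needs the irreducibility that is omitted in [KKR04, Theorem 4.4]. Section 4.3 gives counterexamples and a condition under which the averaged assertion holds.

We do not revisit the computation of the rate of escape on polycyclic groups. The textbook facts we use are stated in the Appendix.

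## 1. The walk and its boundaries

This Section fixes the notation. The notions are those of [KKR04], expressed through $\sigma$-algebras, all taken mod 0.

### 1.1. The space of increments

Let $G$ be a countable group and $T$ an invertible ergodic measure preserving transformation of a Lebesgue probability space $(\Omega,\lambda)$. Let $\omega\mapsto\mu^\omega$ be a measurable family of probability measures on $G$. Endow $\Omega\times G^{\mathbb Z_+}$, with coordinates $(\omega,h_0,h_1,\dots)$, with the measure
$$
\mathbf P=\int\delta_\omega\otimes\mathbf P_\omega\,d\lambda(\omega),\qquad \mathbf P_\omega=\bigotimes_{i\ge0}\mu^{T^i\omega}.
$$

**Definition 1.1.** The RWRTP is the process $x_0=e$, $x_n=h_0\cdots h_{n-1}$. Write $\mu_n^\omega$ for the law of $x_n$ under $\mathbf P_\omega$. The walk is *irreducible* if, for a.e. $\omega$, the group $G$ is generated by those $g$ for which $g\mu^\omega_n$ and $\mu^\omega_n$ are non-singular for some $n$.

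The map $\theta(\omega,h_0,h_1,\dots)=(T\omega,h_1,h_2,\dots)$ preserves $\mathbf P$, and
$$
x_{k+n}=x_k\,(x_n\circ\theta^k). \tag{1.1}
$$
It is ergodic: by Kolmogorov's 0–1 law for $\mathbf P_\omega$, an invariant function depends only on $\omega$, and is then $T$-invariant.

### 1.2. Tail and invariant events

Put
$$
\mathcal F_n=\sigma(\omega,h_0,\dots,h_{n-1}),\qquad \mathcal T_n=\sigma(\omega,x_n,x_{n+1},\dots),\qquad \mathcal T=\bigcap_n\mathcal T_n .
$$
The *Markov property* says that $\mathcal F_n$ and $\mathcal T_n$ are independent given $(\omega,x_n)$. Let $\mathcal I\subset\mathcal T$ consist of the events that the path $(T^n\omega,x_n)_{n\ge0}$ belongs to a shift invariant measurable subset of $(\Omega\times G)^{\mathbb Z_+}$.

**Definition 1.2.** The quotients by $\mathcal T$ and $\mathcal I$ are the *tail boundary* $E$ and the *Poisson boundary* $\Gamma$. The image of $\mathbf P_\omega$ on $\Gamma$ is the *harmonic measure* $\beta_\omega$ of the point $(\omega,e)$, and $\beta=\int\beta_\omega\,d\lambda$ is the *averaged harmonic measure*. By $E_\omega$ we denote the tail boundary of $(x_n)$ under $\mathbf P_\omega$. The Poisson boundary is *stable* if $\mathcal T=\mathcal F_0\vee\mathcal I$.

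A *random harmonic function* is a measurable solution of $f(\omega,g)=\sum_h\mu^\omega(h)f(T\omega,gh)$. The probability of an invariant event, as a function of the starting point, is such a function, and it converges along sample paths to the indicator of the event. Hence $\Gamma$ is trivial if all bounded random harmonic functions are constant.

## 2. The entropy criterion

In this Section the walk has *finite entropy*, i.e., $H(h_0\mid\mathcal F_0)=\int H(\mu^\omega)\,d\lambda<\infty$.

### 2.1. Equivariant quotients

**Definition 2.1.** A $\sigma$-algebra $\mathcal B$ with $\mathcal F_0\subset\mathcal B\subset\mathcal T$ is *equivariant* if $\sigma(x_k)\vee\mathcal B=\sigma(x_k)\vee\theta^{-k}\mathcal B$ for all $k$.

We need two examples. One is $\mathcal F_0$. The other is $\sigma(\omega,\xi)$, where $\xi$ is a tail variable with values in a $G$-space and $\xi=x_k(\xi\circ\theta^k)$. More generally, every quotient of $E$ over $\Omega$ on which both $G$ and the time shift act gives an equivariant $\sigma$-algebra.

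If $\mathcal B$ is equivariant and $\sigma(x_k)\subset\mathcal A\subset\mathcal F_k$, then for every integrable $F$
$$
\mathbf E[F\circ\theta^k\mid\mathcal A\vee\mathcal B]=\mathbf E[F\mid\mathcal B]\circ\theta^k. \tag{2.1}
$$
Indeed, $\mathcal A\vee\mathcal B=\mathcal A\vee\theta^{-k}\mathcal B$. One may then drop $\mathcal A$ from the condition, because $\theta^{-k}\mathcal B$ contains $\mathcal F_0$, and given $\omega$ the first $k$ increments are independent of the others.

### 2.2. Maximality

**Theorem 2.2.** *For an equivariant $\mathcal B$ the limit $\mathfrak h(\mathcal B)=\lim \frac1nH(x_n\mid\mathcal B)$ exists. It vanishes if and only if $\mathcal B=\mathcal T$.*

*Proof.* Put $H_n=H(x_n\mid\mathcal B)<\infty$ and $W_k=(h_0,\dots,h_{k-1})$. For $n\ge k$, expand $H(W_k,x_n\mid\mathcal B)$ in both orders:
$$
H(W_k\mid\mathcal B)+H(x_n\mid\mathcal F_k\vee\mathcal B)=H_n+H(W_k\mid\sigma(x_n)\vee\mathcal B).
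$$
The second term on the left is $H_{n-k}$, by (1.1) and (2.1). The last term is $H(W_k\mid\mathcal T_n)$, by the Markov property and the inclusions $\sigma(\omega,x_n)\subset\sigma(x_n)\vee\mathcal B\subset\mathcal T_n$. Therefore
$$
H_n-H_{n-k}\longrightarrow H(W_k\mid\mathcal B)-H(W_k\mid\mathcal T).
$$
So $\mathfrak h(\mathcal B)$ exists, and the right-hand side equals $k\,\mathfrak h(\mathcal B)$. It vanishes for all $k$ exactly when every $W_k$ has the same conditional law given $\mathcal B$ as given $\mathcal T$. Since $\omega$ and the $W_k$ generate the whole $\sigma$-algebra, this means that $\mathcal B=\mathcal T$. ∎

**Remark 2.3.** The pointwise form of the criterion [KKR04, Theorems 3.12 and 3.19] also follows, although we shall not use it. Let $J_n$ be the value of $-\log\mathbf P(x_n=g\mid\mathcal B)$ at $g=x_n$. Formula (2.1) with $\mathcal A=\sigma(x_k)$ gives $J_{k+n}\le J_k+J_n\circ\theta^k$. By Kingman's theorem, $J_n/n\to\mathfrak h(\mathcal B)$ a.e. and in $L^1(\mathbf P)$.

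The convergence also holds in $L^1$ of almost every conditional measure given $\mathcal B$. Indeed, $J_n/n\le A_n=\frac1n\sum_{j<n}J_1\circ\theta^j$. By (2.1), $\mathbf E[J_1\circ\theta^j\mid\mathcal B]=Q^j\,\mathbf E[J_1\mid\mathcal B]$, where $Qf=\mathbf E[f\circ\theta\mid\mathcal B]$. The theorems of Birkhoff and Hopf show that both $A_n$ and $\mathbf E[A_n\mid\mathcal B]$ tend a.e. to $\mathbf EJ_1$. Scheffé's lemma now gives the required uniform integrability.

**Remark 2.4.** Invariance under the time shift is not listed in [KKR04, Theorem 3.19], but its proof uses it, and it cannot be dropped. On $\mathbb Z_2\wr\mathbb Z$, let each step randomize the current lamp and then move one unit to the right. The difference $k$ between position and time and the final configuration $c$ are tail variables. Recording $k$ and all values of $c$ except $c(k)$ gives a proper $G$-invariant quotient of the tail boundary with $J_n=\log 2$ for all $n\ge1$.

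## 3. Ray approximation

Here we prove the theorem of Karlsson and Margulis for isometries. The construction uses only (1.1) and the ergodicity of $\theta$.

### 3.1. Convexity

Let $G$ act by isometries on a complete metric space $(X,d)$ with a base point $o$. Write $|y|=d(o,y)$ and $|g|=|go|$. Assume a *finite first moment*, $\mathbf E|h_0|<\infty$. By Kingman's theorem, $|x_n|/n$ converges a.e. and in $L^1$ to a constant $l$, the *rate of escape*.

For the rest of this Section $X$ has midpoints and satisfies the following two conditions.

* **Uniform convexity.** There is a strictly decreasing continuous function $\phi$ on $[0,1]$ with $\phi(0)=1$ such that a midpoint $m$ of $y,w$ satisfies $d(p,m)\le R\,\phi\big(d(y,w)/2R\big)$ whenever $R=\max\{d(p,y),d(p,w)\}>0$.
* **Non-positive curvature in the sense of Busemann.** In its usual equivalent form: the distance between two constant speed geodesics is a convex function of the parameter.

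Passing to the closed convex hull of $Go$, we may assume that $X$ is separable. For $0\le s\le1$, let $s\cdot z$ be the point of the segment $[o,z]$ at distance $s|z|$ from $o$. By convexity,
$$
d(s\cdot y,s\cdot z)\le s\,d(y,z). \tag{3.1}
$$
In particular, for a constant speed ray $c$ issued from $o$,
$$
d(z_n,c(n))=o(n)\quad\Longrightarrow\quad c(t)=\lim_n\tfrac tn\cdot z_n . \tag{3.2}
$$
As in [KKR04], the space $\partial X$ of asymptotic classes of rays is identified with the space of unit speed rays issued from $o$. By (3.2), $G$ acts on it by Borel maps.

**Theorem 3.1 ([KM99]).** *If $l>0$, there is a random ray $\xi\in\partial X$ such that*
$$
\tfrac1n\,d\big(x_no,\xi(nl)\big)\to0\qquad\text{a.e. and in }L^1 .
$$
*It is $\mathcal I$-measurable, and $\xi=x_k(\xi\circ\theta^k)$ for all $k$.*

**Lemma 3.2.** *For every $\varepsilon\in(0,1)$ there is a constant $C$ such that, for all $y,z\in X$ and $w\in[o,z]$,*
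$$
d(y,w)\le2\varepsilon\big(|y|+|w|\big)+C\Big(\big||y|-|w|\big|+\Delta\Big),\qquad\text{where }\ \Delta=|y|+d(y,z)-|z| .
$$

*Proof.* Let $r\le R$ be the numbers $|y|,|w|$ in increasing order. We may suppose that $d(y,w)>2\varepsilon R$, so that the midpoint $m$ of $y,w$ has $|m|\le\phi(\varepsilon)R$. Both $y$ and $w$ lie within $|z|-r+\Delta$ of $z$, hence so does $m$. Thus $|z|\le\phi(\varepsilon)R+|z|-r+\Delta$, that is,
$$
(1-\phi(\varepsilon))R\le R-r+\Delta .
$$
Since $d(y,w)\le2R$, one can take $C=2/(1-\phi(\varepsilon))$. ∎

### 3.2. Proof of Theorem 3.1

Put $y_n=x_no$ and $a_n=\mathbf E|y_n|$.

*Step 1: approximation by segments.* For each $j\ge1$ the sequence $a_N-(l-\frac1j)N$ tends to infinity. Choose $N_j\ge j$ at which it is at least as large as all its earlier values. Then
$$
a_{N_j}-a_{N_j-n}\ge\big(l-\tfrac1j\big)n\qquad(0\le n\le N_j).
$$
Let $\gamma_j(t)=\frac t{N_j}\cdot y_{N_j}$ for $0\le t\le N_j$. Apply Lemma 3.2 to $y=y_n$, $z=y_{N_j}$ and $w=\gamma_j(n)$. By (1.1),
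$$
\mathbf E\Delta=a_n+a_{N_j-n}-a_{N_j}\le a_n-nl+n/j .
$$
Also, $|\gamma_j(n)|\to nl$ in $L^1$ as $j\to\infty$. Hence
$$
\delta_n:=\limsup_j\mathbf E\,d(y_n,\gamma_j(n))\le2\varepsilon(a_n+nl)+C\Big(\mathbf E\big||y_n|-nl\big|+a_n-nl\Big).
$$
The last bracket is $o(n)$ and $\varepsilon$ is arbitrary, so $\delta_n=o(n)$.

*Step 2: the limit ray.* For $t\le n$, inequality (3.1) gives
$$
\limsup_{i,j\to\infty}\mathbf E\,d(\gamma_i(t),\gamma_j(t))\le\frac tn\,\limsup_{i,j\to\infty}\mathbf E\,d(\gamma_i(n),\gamma_j(n))\le\frac{2t\delta_n}n .
$$
Letting $n\to\infty$, we see that $\gamma_j(t)$ is Cauchy in the mean. As $X$ is complete, a diagonal subsequence converges a.e. for all integers $t$, and then for all $t\ge0$ by (3.1). The speed $|y_{N_j}|/N_j$ of $\gamma_j$ tends to $l$. So the limit is a ray $\gamma(t)=\xi(lt)$ with $\xi\in\partial X$. By Fatou's lemma, the distance $D_n=d(y_n,\gamma(n))$ satisfies
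$$
\mathbf ED_n\le\delta_n=o(n). \tag{3.3}
$$

*Step 3: subadditivity.* Fix $k$, and let $\gamma'=x_k(\gamma\circ\theta^k)$ be the ray of the shifted walk, translated so as to start at $y_k$. The function $\rho(t)=d(\gamma(k+t),\gamma'(t))$ is convex, and $\rho(0)=D_k$. By (1.1), $d(y_{k+n},\gamma'(n))=D_n\circ\theta^k$, so
$$
|\rho(n)-D_{k+n}|\le D_n\circ\theta^k . \tag{3.4}
$$
By (3.3) and (3.4), $\mathbf E\rho(n)=o(n)$, whence $\liminf\rho(n)/n=0$ a.e. A convex function with this property is non-increasing. Therefore $\gamma'$ is asymptotic to $\gamma$, which is the relation $\xi=x_k(\xi\circ\theta^k)$. Moreover $\rho(n)\le D_k$, and (3.4) yields
$$
D_{k+n}\le D_k+D_n\circ\theta^k .
$$
Kingman's theorem and (3.3) now give $D_n/n\to0$ a.e.

Finally, by (3.2), the condition $d(x_no,\xi(nl))=o(n)$ determines $\xi$ as a Borel function of the sequence $(x_n)$; we assign a dummy value if no such ray exists. This condition is unaffected by shifting the sequence, so $\xi$ is $\mathcal I$-measurable. ∎

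By (3.2), the segments $[o,x_no]$ converge to $\xi$. The law $\nu_\omega$ of $\xi$ under $\mathbf P_\omega$ is the *hitting measure*.

## 4. Description of the boundaries

We now prove the main result, Theorems 4.2 and 4.3. Throughout this Section $G$ acts by isometries on a complete metric space $X$, the walk has a finite first moment, and
$$
v=\limsup_{t\to\infty}\tfrac1t\log\operatorname{card}\{g:|g|\le t\}<\infty .
$$

**Lemma 4.1 (cf. [De86]).** *For $s>v$, every $G$-valued random variable $u$ satisfies $H(u)\le s\,\mathbf E|u|+C_s$, where $C_s=\log\sum_ge^{-s|g|}<\infty$.*

*Proof.* If $p$ is the law of $u$, Jensen's inequality gives $\mathbf E\log\big(e^{-s|u|}/p(u)\big)\le C_s$. ∎

Taking $u=h_0$ shows that the walk has finite entropy, so Theorem 2.2 applies.

### 4.1. Trivial boundaries

No convexity of $X$ is required here. For example, $X$ may be a Cayley graph of a finitely generated nilpotent group, in which case $v=0$.

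**Theorem 4.2.** *One has $\mathfrak h(\mathcal F_0)\le lv$. If $lv=0$, then $E=\Omega$ and a.e. $E_\omega$ is trivial. If in addition the walk is irreducible, then*
$$
\|g\mu_n^\omega-\mu_n^\omega\|\to0\qquad\text{for all }g\in G\text{ and a.e. }\omega, \tag{4.1}
$$
*all bounded random harmonic functions are constant, and $\Gamma$ is trivial.*

*Proof.* As for ordinary walks [Gu80], Lemma 4.1 with $u=x_n$ and $s\downarrow v$ gives the inequality. If $lv=0$, then $\mathcal T=\mathcal F_0$ by Theorem 2.2, and a.e. $E_\omega$ is trivial by Lemma A.1.

Fix such an $\omega$, omit it from the notation, and let $\mu_{k,n}$ be the law of $x_k^{-1}x_n$. If $\mu_k(u)>0$, then Bayes' formula, the Markov property and reverse martingale convergence give
$$
\|u\mu_{k,n}-\mu_n\|=\mathbf E_\omega\left|\frac{\mathbf P_\omega(x_k=u\mid x_n)}{\mu_k(u)}-1\right|\longrightarrow0 .
$$
If $g\mu_k$ and $\mu_k$ are non-singular, choose $u$ with $u,gu\in\operatorname{supp}\mu_k$. Then both $g\mu_n$ and $\mu_n$ are asymptotic to $gu\mu_{k,n}$, so $g$ satisfies (4.1). The elements satisfying (4.1) form a subgroup, which is $G$ by irreducibility.

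A bounded random harmonic function satisfies $f(\omega,g)=\int f(T^n\omega,\cdot)\,d(g\mu^\omega_n)$. By (4.1) it does not depend on $g$. It is then $T$-invariant, hence constant. ∎

### 4.2. Geometric boundaries

**Theorem 4.3.** *Suppose that $X$ is uniformly convex and non-positively curved in the sense of Busemann, and that $l>0$. Then:*

1. *the map $(\omega,\xi)$ identifies $E$ with $\big(\Omega\times\partial X,\ \int\delta_\omega\otimes\nu_\omega\,d\lambda\big)$;*
2. *the Poisson boundary is stable;*
3. *for a.e. $\omega$, the map $\xi$ identifies both $E_\omega$ and $(\Gamma,\beta_\omega)$ with $(\partial X,\nu_\omega)$.*

*Proof.* By Theorem 3.1, $\mathcal B=\sigma(\omega,\xi)$ is equivariant. Enumerate $G$, and let $g_n$ be the first element for which $d(g_no,\xi(nl))$ is within $1$ of its infimum over $G$. Then $g_n$ is $\mathcal B$-measurable, and $|g_n^{-1}x_n|\le2D_n+1$. By Lemma 4.1 and (3.3),
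$$
H(x_n\mid\mathcal B)\le H(g_n^{-1}x_n)\le s\,(2\,\mathbf ED_n+1)+C_s=o(n).
$$
Theorem 2.2 gives $\mathcal B=\mathcal T$, which is (1). Consequently
$$
\sigma(\xi)\subset\mathcal I\subset\mathcal T=\mathcal F_0\vee\sigma(\xi),
$$
which gives (2). By Lemma A.1, for a.e. $\omega$ the tail $\sigma$-algebra of $\mathbf P_\omega$ is generated by $\xi$. The invariant events lie between $\sigma(\xi)$ and this tail $\sigma$-algebra, which gives (3). ∎

### 4.3. The averaged harmonic measure

In [KKR04] the equality $(\Gamma,\beta)=(\partial X,\int\nu_\omega\,d\lambda)$ is inferred from (1). This inference fails, because an invariant event may depend on $\omega$.

**Example 4.4.** Let $\Omega$ be non-trivial. Let every $\mu^\omega$ be the uniform measure on one finite set $\Sigma$ which freely generates a subsemigroup of $G$, and let $\tau$ be the word length in this subsemigroup. On paths $(\omega_n,g_n)$, consider the eventual value of $T^{-\tau(g_n)}\omega_n$, when it exists. This function is shift invariant and equals $\omega$ almost surely. Thus $\mathcal F_0\subset\mathcal I$, whereas $\xi$ is independent of $\omega$.

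For $G=\mathbb Z$, $X=\mathbb R$ and $\Sigma=\{1\}$, we have $l=1$. The hitting measure is a point mass, while $\Gamma=\Omega$. Since $v=0$, this also shows that irreducibility is needed for the last assertion of Theorem 4.2.

Now let the free group on $a,b$ act on its Cayley tree, and take the prefix code $\Sigma=\{ab,\,a^2b,\,bab\}$. The walk is irreducible, since $ab$, $a\cdot ab$ and $b\cdot ab$ all belong to $\Sigma$. Nevertheless $\Gamma=\Omega\times\partial X$.

**Proposition 4.5.** *In Theorem 4.3, assume also that for a.e. $\omega$ one has $\mu^\omega(e)>0$ and $\nu_\omega$ is equivalent to a fixed measure $\nu$. Then $\xi$ identifies $(\Gamma,\beta)$ with $(\partial X,\int\nu_\omega\,d\lambda)$.*

*Proof.* By (1), the indicator of an invariant event has the form $F(\omega,\xi)$. On $\{h_0=e\}$ the time shift agrees with $\theta$, so there $\xi=\xi\circ\theta$ and $F(\omega,\xi\circ\theta)=F(T\omega,\xi\circ\theta)$. Given $\omega$, the ray $\xi\circ\theta$ is independent of $h_0$ and has law $\nu_{T\omega}$. Hence $F(\omega,\cdot)=F(T\omega,\cdot)$ holds $\nu$-a.e. By Fubini's theorem and ergodicity of $T$, the function $F$ does not depend on $\omega$. ∎

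## Appendix. Ergodic theorems, conditional entropy and fibres

We use two ergodic theorems besides Birkhoff's; see [Kr85].

*Kingman's theorem.* Let $\theta$ be ergodic and measure preserving. If non-negative integrable functions satisfy $f_{k+n}\le f_k+f_n\circ\theta^k$, then $f_n/n\to\lim\mathbf Ef_n/n$ a.e. and in $L^1$.

*Hopf's theorem* (needed only in Remark 2.3). If $Q$ is a positive contraction of both $L^1$ and $L^\infty$ of a probability space, then $\frac1n\sum_{j<n}Q^jf$ converges a.e. for every $f\in L^1$.

For a countably valued variable $W$, the conditional entropy $H(W\mid\mathcal A)$ is the expected entropy of its conditional law. It obeys the chain rule. If $\mathcal A\subset\mathcal A'$, then $H(W\mid\mathcal A')\le H(W\mid\mathcal A)$, and finite values are equal only if the two conditional laws agree. If $\mathcal A_n\downarrow\mathcal A$, then $H(W\mid\mathcal A_n)\uparrow H(W\mid\mathcal A)$, by reverse martingale convergence and Fatou's lemma.

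**Lemma A.1.** *Let $b$ be a Borel function of $(x_n)$, with values in a standard Borel space, which is unaffected by changing finitely many terms. Then $\mathcal T=\sigma(\omega,b)$ if and only if $b$ generates the tail $\sigma$-algebra of $\mathbf P_\omega$ for a.e. $\omega$.*

*Proof.* Let $C$ run over the countably many cylinders in $G^{\mathbb Z_+}$. By the Markov property and reverse martingale convergence, $\lim_n\mathbf P_\omega(C\mid x_n)$ is a version of $\mathbf P(C\mid\mathcal T)$. For a.e. $\omega$ it is also a version of the $\mathbf P_\omega$-probability of $C$ given the tail. Similarly, $\mathbf P(C\mid\omega,b)$ restricts to a version of $\mathbf P_\omega(C\mid b)$ for a.e. $\omega$. By Fubini's theorem, each side of the claimed equivalence says that these two functions agree $\mathbf P$-a.e. for every $C$. ∎
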